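\documentclass{article}
\usepackage[a4paper, scale=.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\rn}{\mathrm{n}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{A short proof of existence and uniform bounds for the stationary semiconductor equations with generation and ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdel, Blaustein, Chainais-Hillairet, Herda and Moatti proved that the stationary drift-diffusion system for electrons, holes and ions has solutions for generation rates of any size, and that all solutions obey uniform upper and lower bounds. We give a simpler proof. The logarithm of the larger of the electron and hole densities satisfies the energy inequalities of a subsolution of a linear Poisson equation, and this bounds it without iteration. Existence follows from a single cut-off and Schauder's theorem, and only linear equations have to be solved. The resulting bound on the densities is linear in the generation rate, which is optimal.
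\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of van Roosbroeck \cite{vR}, electrons and holes in a semiconductor have been described by two continuity equations coupled to a Poisson equation; see \cite{Mar} for the classical stationary theory. Models of perovskite solar cells contain two more ingredients. Light creates electron-hole pairs at a prescribed rate, and ionic vacancies move through the crystal and contribute to the charge. Mobile vacancies also occur in memristors \cite{Jun}, and optical generation is the basis of laser scanning methods for testing devices \cite{FI, AFR}.

The stationary system with both ingredients was analyzed by Abdel, Blaustein, Chainais-Hillairet, Herda and Moatti \cite{ABCHM}. The purpose of this paper is to give a short and self-contained proof of their main theorem.

\subsection{The stationary model and earlier work}

The indices $\rn$, $\rp$ and $\ra$ refer to electrons, holes and ions, whose charge numbers are $z_\rn=-1$, $z_\rp=1$ and $z_\ra\in\mathbb{Z}$. The unknowns are the electric potential $\psi$ and the quasi-Fermi potentials $v_\rn,v_\rp,v_\ra$, the last of which is a real number. In a domain $\Omega\subset\R^d$, $d\geq1$, they satisfy
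\begin{subequations}\label{model}
\begin{align}
-\nabla\cdot(n_\alpha\nabla v_\alpha)&=G-R(n_\rn,n_\rp), &&\alpha\in\{\rn,\rp\},\\
-\lambda^2\Delta\psi&=n_\rp-n_\rn+z_\ra n_\ra+C,\\
n_\alpha&=\F_\alpha(v_\alpha-z_\alpha\psi), &&\alpha\in\{\rn,\rp,\ra\},\label{state}\\
\int_\Omega n_\ra&=M_\ra .
\end{align}
\end{subequations}
Here $G$ is the generation rate, $R$ the recombination term, $C$ the doping, $\lambda>0$ the scaled Debye length and $M_\ra$ the ionic mass. The functions $\F_\alpha$ describe the statistics of the carriers. The potentials $v_\rn,v_\rp,\psi$ take prescribed values $v_\rn^D,v_\rp^D,\psi^D$ on a part $\Gamma^D$ of the boundary and satisfy homogeneous Neumann conditions on the rest. With $D_\alpha(x)=x(\F_\alpha^{-1})'(x)$, the continuity equations have the drift-diffusion form
\begin{equation}\label{DD}
-\nabla\cdot\bigl(D_\alpha(n_\alpha)\nabla n_\alpha+z_\alpha n_\alpha\nabla\psi\bigr)=G-R(n_\rn,n_\rp),\qquad\alpha\in\{\rn,\rp\}.
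\end{equation}

For two species and $G=0$, Gr\"oger \cite{Gro} obtained solutions with general statistics by truncation and Schauder's theorem. When $G\neq0$, the maximum principle no longer bounds the quasi-Fermi potentials from above. Fang and Ito \cite{FI} treated a two-species model with small generation, and with arbitrary generation when the mobilities are constant. Al\`i, Farrell and Rotundo \cite{AFR} took a perturbative approach. Further references, including earlier $L^\infty$ estimates for Boltzmann statistics, are in \cite[Section 1.1]{ABCHM}. The system \eqref{model}, with general statistics and no restriction on the size of $G$, was solved in \cite{ABCHM}. He and Xie \cite{HX} have since drawn on those estimates for a model of electrical discharge. We know of no other proof of the theorem of \cite{ABCHM}.

\subsection{Main result}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $q'$ for the conjugate exponent, and $x_+=\max(x,0)$. Pointwise relations between functions on $\Omega$ hold almost everywhere.

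\begin{assumption}\label{ass}
The data satisfy the following conditions.
\begin{itemize}
\item[(i)] The domain $\Omega$ is bounded, connected and Lipschitz. The Dirichlet and Neumann parts of its boundary are Lipschitz, and $\Gamma^D$ has positive surface measure.
\item[(ii)] The maps $\F_\rn,\F_\rp:\R\to(0,\infty)$ and $\F_\ra:\R\to(0,S_\ra)$ are $C^1$-diffeomorphisms, with $S_\ra<\infty$. All three satisfy $0<\F_\alpha'\leq\F_\alpha\leq\exp$.
\item[(iii)] We have $\psi^D,v_\rn^D,v_\rp^D\in H^1(\Omega)\cap L^\infty(\Omega)$. We set $n_\alpha^D=\F_\alpha(v_\alpha^D-z_\alpha\psi^D)$ for $\alpha\in\{\rn,\rp\}$, and $N^D=\max(\|n_\rn^D\|_\infty,\|n_\rp^D\|_\infty)$.
\item[(iv)] The ionic mass satisfies $0<M_\ra<|\Omega|S_\ra$.
\item[(v)] We have $C,G\in L^p(\Omega)$ for some $p\in[1,\infty]$ with $p>d/2$, and $G\geq0$.
\item[(vi)] For some continuous $r:(0,\infty)^2\to[0,r_0]$,
\[
R(x,y)=r(x,y)\,xy\,\bigl(1-e^{-\F_\rn^{-1}(x)-\F_\rp^{-1}(y)}\bigr).
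\]
\end{itemize}
\end{assumption}

\begin{theorem}[\cite{ABCHM}]\label{thm}
Under Assumption~\ref{ass}, the system \eqref{model} has a weak solution
\[
(v_\ra,v_\rn,v_\rp,\psi)\in\R\times\bigl(H^1(\Omega)\cap L^\infty(\Omega)\bigr)^3
\]
in the sense of Definition~\ref{def}. For every weak solution, the three densities belong to $H^1(\Omega)\cap L^\infty(\Omega)$, the equations \eqref{DD} hold weakly, and
\begin{gather*}
|\psi|\leq\overline M_\psi,\qquad |v_\rn|,|v_\rp|\leq\overline M_v,\qquad |v_\ra|\leq\overline M_\ra,\\
0<\underline N\leq n_\rn,n_\rp\leq\overline N,\qquad 0<\underline N_\ra\leq n_\ra\leq\overline N_\ra<S_\ra,\\
\|\nabla v_\rn\|_2+\|\nabla v_\rp\|_2+\|\nabla n_\rn\|_2+\|\nabla n_\rp\|_2+\|\nabla n_\ra\|_2\leq K .
\end{gather*}
All constants are explicit. The constants $\overline N,\overline M_\psi,\overline M_\ra,\underline N_\ra,\overline N_\ra$ depend only on
\begin{equation}\label{list}
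\|G\|_p,\ \|C\|_p,\ \|\psi^D\|_{H^1\cap L^\infty},\ p,\ r_0,\ N^D,\ \lambda,\ M_\ra,\ |z_\ra|,\ \F_\rn,\ \F_\rp,\ \F_\ra,\ (\Omega,\Gamma^D).
\end{equation}
In addition, $\overline M_v$ and $\underline N$ depend on $\|v_\alpha^D\|_\infty$, and $K$ depends on $\|v_\alpha^D\|_{H^1\cap L^\infty}$, for $\alpha\in\{\rn,\rp\}$.
\end{theorem}

\begin{remark}\label{rem}
Two points are used in \cite{ABCHM} without appearing in the statement there: the continuity of $r$, and the dependence of $\overline M_v$, $\underline N$ and $K$ on $v_\rn^D$ and $v_\rp^D$. The examples in Appendix~\ref{app:ex} show that the theorem is false if either is omitted.
\end{remark}

The proof in \cite{ABCHM} has four components. The densities are bounded by comparing two logarithmic energies at different levels and applying Stampacchia's iteration lemma \cite{Sta}. A nonlinear Poisson equation with mass constraint is solved by convex minimization. The drift, the diffusion, the statistics and the recombination in \eqref{DD} are each truncated, and the Leray--Schauder theorem is applied. Finally, the estimates are derived again for the truncated system, with a modified test function. We replace these components as follows.

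\begin{itemize}
\item \emph{A scalar inequality replaces the iteration.} We show that $w=\log\max(n_\rn,n_\rp)$ satisfies
\[
\int_\Omega|\nabla(w-k)_+|^2\leq\int_\Omega f\,(w-k)_+
\]
for all $k$ above an explicit level, with $f$ controlled in $L^p$ by the data. Subsolutions of $-\Delta w=f$ satisfy the same inequalities. One lemma, proved by a single integration in $k$, therefore bounds both the densities and $\psi$.
\item \emph{The estimates are proved once.} We keep the quasi-Fermi variables and cut off only the argument of $\F_\rn$ and $\F_\rp$ in \eqref{state}. The differential equations are unchanged, and every weak solution solves the cut-off system once the cut-off is large. The same computation thus gives the uniform bounds and removes the cut-off.
\item \emph{No nonlinear Poisson equation is solved.} The ionic density is bounded, so it can be frozen in the fixed point map along with the other two. The mass constraint is then a monotone equation for one real number.
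\end{itemize}

Several ingredients come from earlier work. The test function in Proposition~\ref{prop:n}, its pairing with the Poisson equation, and the sign argument for the lower bound in Proposition~\ref{prop:v} are taken from \cite{ABCHM}. The favourable sign of the term involving $n_\rn-n_\rp$ is classical for two-species models \cite{GG, Jun}. The combination of a truncation with Schauder's theorem follows \cite{Gro}. Lemma~\ref{lem} is a form of Stampacchia's $L^\infty$ estimate \cite{Sta}, and its proof by a differential inequality adapts an argument found in \cite{HS} and \cite[Chapter 2]{LU}. Beyond elementary facts on Sobolev spaces, we use without proof only the theorems of Lax--Milgram and Schauder.

As a by-product, the constant $\overline N$ in \eqref{Nbar} grows linearly with $\|G\|_p$, while the one in \cite{ABCHM} grows exponentially with $\|G\|_p^{1/2}$. Linear growth is optimal (Appendix~\ref{app:ex}).

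\subsection{Outline}

Section~\ref{sec:weak} defines weak solutions and their cut-off version. Section~\ref{sec:est} contains the a priori estimates, and Section~\ref{sec:ex} the fixed point argument and the proof of Theorem~\ref{thm}. Lemma~\ref{lem} is proved in Appendix~\ref{app:lem}. Appendix~\ref{app:ex} collects examples and is not needed for the proof.

\section{Existence and uniform bounds}

Assumption~\ref{ass} is in force throughout. Let $H^1_D$ be the space of functions in $H^1(\Omega)$ whose trace vanishes on $\Gamma^D$. Put $s=4$ if $d\leq2$, and $s=2d/((d-2)p')$ if $d\geq3$. Since $p>d/2$, we have $s>2$, and the Poincar\'e--Sobolev inequality
\begin{equation}\label{sob}
\|u\|_{sp'}\leq K_S\|\nabla u\|_2,\qquad u\in H^1_D,
\end{equation}
holds with $K_S=K_S(p,\Omega,\Gamma^D)$. In particular, $L^p(\Omega)$ embeds in the dual of $H^1_D$.

We use the chain rule in $H^1(\Omega)$ for Lipschitz, piecewise $C^1$ functions $h$. Composition with $h$ commutes with the trace, so $h(w)\in H^1_D$ whenever $w-w^D\in H^1_D$ and $h(w^D)=0$. This makes all the level-set test functions below admissible.

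Finally, let $x=\F_\rn(\xi)$ and $y=\F_\rp(\zeta)$. Then $xy\leq e^{\xi+\zeta}$, and therefore
\begin{equation}\label{R}
-r_0\leq R(x,y)\leq r_0\,xy,\qquad\text{and}\qquad R(x,y)\leq0\quad\text{if }\xi+\zeta\leq0 .
\end{equation}

\subsection{Weak solutions and the cut-off}\label{sec:weak}

Consider $(v_\ra,v_\rn,v_\rp,\psi)\in\R\times H^1(\Omega)^3$ such that $v_\rn-v_\rn^D$, $v_\rp-v_\rp^D$ and $\psi-\psi^D$ belong to $H^1_D$. We write
\[
\eta_\alpha=v_\alpha-z_\alpha\psi,\qquad Q=z_\ra n_\ra+C,\qquad T_M(t)=\max(-M,\min(t,M)).
\]
The weak form of \eqref{model} requires that, for all $u\in H^1_D$,
\begin{subequations}\label{weak}
\begin{align}
\int_\Omega n_\alpha\nabla v_\alpha\cdot\nabla u&=\int_\Omega\bigl(G-R(n_\rn,n_\rp)\bigr)u,\qquad\alpha\in\{\rn,\rp\},\label{weak-v}\\
\lambda^2\int_\Omega\nabla\psi\cdot\nabla u&=\int_\Omega(n_\rp-n_\rn+Q)\,u,\label{weak-psi}\\
\int_\Omega n_\ra&=M_\ra .\label{weak-mass}
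\end{align}
\end{subequations}

\begin{definition}\label{def}
Such a quadruplet is a \emph{weak solution} if $v_\rn,v_\rp,\psi$ are bounded and \eqref{weak} holds with $n_\alpha=\F_\alpha(\eta_\alpha)$ for all three species. For $M>0$, it is an \emph{$M$-solution} if \eqref{weak} holds with
\[
n_\rn=\F_\rn(T_M(\eta_\rn)),\qquad n_\rp=\F_\rp(T_M(\eta_\rp)),\qquad n_\ra=\F_\ra(\eta_\ra).
\]
\end{definition}

A weak solution is an $M$-solution, with the same densities, for every sufficiently large $M$. It is therefore enough to estimate $M$-solutions.

\subsection{A priori estimates}\label{sec:est}

Set $\delta=1-2/s>0$ and $\kappa=(1+1/\delta)K_S^2|\Omega|^{\delta/p'}$. The following lemma is proved in Appendix~\ref{app:lem}.

\begin{lemma}\label{lem}
Let $w\in H^1(\Omega)$, $k_0\in\R$ and $0\leq f\in L^p(\Omega)$. Suppose that for every $k\geq k_0$ we have $(w-k)_+\in H^1_D$ and
\begin{equation}\label{level}
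\int_\Omega|\nabla(w-k)_+|^2\leq\int_\Omega f\,(w-k)_+ .
\end{equation}
Then $w\leq k_0+\kappa\|f\|_p$.
\end{lemma}

We now fix the constants, none of which depends on $M$. Let
\[
A=\|C\|_p+|z_\ra|S_\ra|\Omega|^{1/p},\qquad N=N^D+\|G\|_p+r_0|\Omega|^{1/p},
\]
so that $\|Q\|_p\leq A$ and $\|G+r_0\|_p\leq N$. Define
\begin{align}
\overline N&=N\exp\bigl(\kappa(2+A/\lambda^2)\bigr),
& L&=\max\bigl(|\F_\rn^{-1}(\overline N)|,\,|\F_\rp^{-1}(\overline N)|\bigr),\label{Nbar}\\
\overline M_\psi&=\|\psi^D\|_\infty+\kappa\bigl(A+\overline N|\Omega|^{1/p}\bigr)/\lambda^2,
& \overline M_v&=\max\bigl(L+\overline M_\psi,\,\|v_\rn^D\|_\infty,\,\|v_\rp^D\|_\infty\bigr),\notag
\end{align}
and $M_0=\overline M_v+\overline M_\psi$. Note that $L\leq M_0$ and that $|v_\alpha^D-z_\alpha\psi^D|\leq M_0$ for $\alpha\in\{\rn,\rp\}$.

\subsubsection{The densities}

\begin{proposition}\label{prop:n}
If $M>M_0$, every $M$-solution satisfies $n_\rn,n_\rp\leq\overline N$.
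\end{proposition}

\begin{proof}
Fix $k\geq\log N$. For $\alpha\in\{\rn,\rp\}$, let
\[
\ell_\alpha=(\log n_\alpha-k)_+,\qquad u_\alpha=e^{-k}\bigl(1-e^{-\ell_\alpha}\bigr).
\]
Since $0<(\log\F_\alpha)'\leq1$, we have $\ell_\alpha=h(\eta_\alpha)$ for a piecewise $C^1$ function $h$ with $0\leq h'\leq1$. Moreover $h(v_\alpha^D-z_\alpha\psi^D)=(\log n_\alpha^D-k)_+=0$. Hence $\ell_\alpha,u_\alpha\in H^1_D$, and
\begin{equation}\label{three}
|\nabla\ell_\alpha|^2\leq\nabla\eta_\alpha\cdot\nabla\ell_\alpha,\qquad n_\alpha\nabla u_\alpha=\nabla\ell_\alpha,\qquad 0\leq u_\alpha\leq\ell_\alpha/N .
\end{equation}
The middle identity holds because $e^{k+\ell_\alpha}=n_\alpha$ where $\ell_\alpha>0$, and $\nabla\ell_\alpha=0$ elsewhere.

Test \eqref{weak-v} with $u_\alpha$, and \eqref{weak-psi} with $\ell_\rn-\ell_\rp$. Using $R\geq-r_0$ in the first case and $(n_\rp-n_\rn)(\ell_\rn-\ell_\rp)\leq0$ in the second, we get
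\[
\int_\Omega\nabla v_\alpha\cdot\nabla\ell_\alpha\leq\int_\Omega\frac{G+r_0}{N}\,\ell_\alpha,
\qquad
\int_\Omega\nabla\psi\cdot\nabla(\ell_\rn-\ell_\rp)\leq\int_\Omega\frac{|Q|}{\lambda^2}\,|\ell_\rn-\ell_\rp| .
\]
Add these three inequalities. As $\eta_\rn=v_\rn+\psi$ and $\eta_\rp=v_\rp-\psi$, the first relation in \eqref{three} gives
\[
\int_\Omega\bigl(|\nabla\ell_\rn|^2+|\nabla\ell_\rp|^2\bigr)\leq\int_\Omega f\max(\ell_\rn,\ell_\rp),
\qquad f=\frac{2(G+r_0)}{N}+\frac{|Q|}{\lambda^2}.
\]
Let $w=\log\max(n_\rn,n_\rp)\in H^1(\Omega)$. Then $(w-k)_+=\max(\ell_\rn,\ell_\rp)\in H^1_D$, and at almost every point its gradient equals $\nabla\ell_\rn$ or $\nabla\ell_\rp$. So $w$ satisfies \eqref{level} with $k_0=\log N$. Since $\|f\|_p\leq2+A/\lambda^2$, Lemma~\ref{lem} yields $w\leq\log\overline N$.
\end{proof}

\subsubsection{The potentials}

\begin{proposition}\label{prop:v}
If $M>M_0$, every $M$-solution satisfies $|\psi|\leq\overline M_\psi$ and $|v_\rn|,|v_\rp|\leq\overline M_v$. In particular $|\eta_\rn|,|\eta_\rp|\leq M_0$, so the cut-off is inactive and the $M$-solution is a weak solution.
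\end{proposition}

\begin{proof}
Test \eqref{weak-psi} with $(\pm\psi-k)_+$ for $k\geq\|\psi^D\|_\infty$. By Proposition~\ref{prop:n}, both $\psi$ and $-\psi$ satisfy \eqref{level} with $f=(\overline N+|Q|)/\lambda^2$. Lemma~\ref{lem} gives $|\psi|\leq\overline M_\psi$.

Proposition~\ref{prop:n} also gives $T_M(\eta_\alpha)\leq L$ for $\alpha\in\{\rn,\rp\}$. Since $L<M$, this forces $\eta_\alpha\leq L$, and so $v_\alpha\leq L+\overline M_\psi\leq\overline M_v$.

For the lower bound, test \eqref{weak-v} with $u=(-v_\alpha-\overline M_v)_+\in H^1_D$. Where $u>0$ we have $\eta_\alpha<-L$, and hence $T_M(\eta_\alpha)\leq-L$. The other carrier contributes at most $L$, so $T_M(\eta_\rn)+T_M(\eta_\rp)\leq0$ there, and $R\leq0$ by \eqref{R}. As $G\geq0$,
\[
-\int_\Omega n_\alpha|\nabla u|^2=\int_\Omega\bigl(G-R(n_\rn,n_\rp)\bigr)u\geq0 .
\]
Thus $u=0$, that is, $v_\alpha\geq-\overline M_v$.
\end{proof}

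\subsection{Construction of a solution}\label{sec:ex}

\subsubsection{The cut-off system}

\begin{proposition}\label{prop:ex}
For every $M>0$ there is an $M$-solution.
\end{proposition}

\begin{proof}
For $\chi\in L^2(\Omega)$, the function $t\mapsto\int_\Omega\F_\ra(t-z_\ra\chi)$ is continuous and increases strictly from $0$ to $|\Omega|S_\ra$. It therefore equals $M_\ra$ at a unique point $V(\chi)$. If $\chi_j\to\chi$ almost everywhere, dominated convergence at $t=V(\chi)\pm\varepsilon$ shows that $V(\chi_j)\to V(\chi)$.

Given $X=(w_\rn,w_\rp,\chi)\in L^2(\Omega)^3$, freeze the densities at
\[
n_\alpha=\F_\alpha\bigl(T_M(w_\alpha-z_\alpha\chi)\bigr)\quad(\alpha\in\{\rn,\rp\}),\qquad n_\ra=\F_\ra\bigl(V(\chi)-z_\ra\chi\bigr).
\]
With their Dirichlet conditions, \eqref{weak-v} and \eqref{weak-psi} become three uncoupled linear problems. The coefficient $n_\alpha$ lies in $[\F_\alpha(-M),\F_\alpha(M)]$, and the right-hand sides are bounded in $L^p(\Omega)$ independently of $X$. By the Lax--Milgram theorem these problems have a unique solution $\Phi(X)=(v_\rn,v_\rp,\psi)$, which lies in a closed ball $\mathcal B$ of $H^1(\Omega)^3$ independent of $X$. By Rellich's theorem, $\mathcal B$ is compact in $L^2(\Omega)^3$.

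To see that $\Phi$ is continuous on $L^2(\Omega)^3$, let $X_j\to X$. Every subsequence has a further subsequence along which $X_j\to X$ almost everywhere and $\Phi(X_j)\to Y$ weakly in $H^1$ and strongly in $L^2$. The frozen densities and $R(n_\rn,n_\rp)$ then converge almost everywhere and remain uniformly bounded. For fixed $u\in H^1_D$, the products $n_\alpha\nabla u$ therefore converge strongly in $L^2$, and we can pass to the limit in the linear problems. By uniqueness, $Y=\Phi(X)$.

Schauder's theorem states that a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point \cite[Theorem 11.1]{GT}. So $\Phi$ has a fixed point $(v_\rn,v_\rp,\psi)\in\mathcal B$. Together with $v_\ra=V(\psi)$, it is an $M$-solution.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm}}

Propositions~\ref{prop:ex} and~\ref{prop:v}, with $M=M_0+1$, give a weak solution.

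Now take any weak solution. It is an $M$-solution for some $M>M_0$, so Propositions~\ref{prop:n} and~\ref{prop:v} bound $\psi,v_\rn,v_\rp$ and give
\[
\underline N:=\min\bigl(\F_\rn(-M_0),\F_\rp(-M_0)\bigr)\leq n_\rn,n_\rp\leq\overline N .
\]
The mass constraint implies
\[
\F_\ra(v_\ra-|z_\ra|\overline M_\psi)\leq M_\ra/|\Omega|\leq\F_\ra(v_\ra+|z_\ra|\overline M_\psi).
\]
Hence $|v_\ra|\leq\overline M_\ra:=1+|\F_\ra^{-1}(M_\ra/|\Omega|)|+|z_\ra|\overline M_\psi$, and
\[
0<\underline N_\ra:=\F_\ra(-\overline M_\ra-|z_\ra|\overline M_\psi)\leq n_\ra\leq\F_\ra(\overline M_\ra+|z_\ra|\overline M_\psi)=:\overline N_\ra<S_\ra .
\]

For the gradients, test \eqref{weak-v} with $v_\alpha-v_\alpha^D$ and \eqref{weak-psi} with $\psi-\psi^D$. These test functions are bounded by $2\overline M_v$ and $2\overline M_\psi$. With \eqref{R} and the inequality $2a\cdot(a-b)\geq|a|^2-|b|^2$, we obtain
\begin{align*}
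\underline N\,\|\nabla v_\alpha\|_2^2&\leq\overline N\,\|\nabla v_\alpha^D\|_2^2+4\overline M_v\Bigl(|\Omega|^{1/p'}\|G\|_p+r_0\bigl(1+\overline N^2\bigr)|\Omega|\Bigr),\\
\lambda^2\|\nabla\psi\|_2^2&\leq\lambda^2\|\nabla\psi^D\|_2^2+4\overline M_\psi\Bigl(|\Omega|^{1/p'}A+\overline N|\Omega|\Bigr).
\end{align*}
Each $\eta_\alpha$ is bounded, so all three densities belong to $H^1(\Omega)$, with $\nabla n_\alpha=\F_\alpha'(\eta_\alpha)\nabla\eta_\alpha$. From $\F_\alpha'\leq\F_\alpha$ we get
\[
|\nabla n_\alpha|\leq\max(\overline N,S_\ra)\bigl(|\nabla v_\alpha|+|z_\alpha||\nabla\psi|\bigr),
\]
where $\nabla v_\ra=0$. This gives $K$. The same formula for $\nabla n_\alpha$ shows that $n_\alpha\nabla v_\alpha=D_\alpha(n_\alpha)\nabla n_\alpha+z_\alpha n_\alpha\nabla\psi$ for $\alpha\in\{\rn,\rp\}$, so \eqref{weak-v} is the weak form of \eqref{DD}. The stated dependence of the constants on the data can be read from their formulas. \qed

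\appendix

\section{Proof of Lemma~\ref{lem}}\label{app:lem}

For $k\geq k_0$, let
\[
\sigma(k)=\int_{\{w>k\}}f,\qquad y(k)=\int_\Omega f\,(w-k)_+=\int_k^\infty\sigma(t)\,\mathrm dt .
\]
The function $y$ is Lipschitz and nonincreasing, and $y'=-\sigma$ almost everywhere. Apply H\"older's inequality for the measure $f\,\mathrm dx$, then for Lebesgue measure, and then use \eqref{sob} and \eqref{level}:
\[
y\leq\sigma^{1-1/s}\Bigl(\int_\Omega f\,(w-k)_+^s\Bigr)^{1/s}
\leq\sigma^{1-1/s}\|f\|_p^{1/s}\|(w-k)_+\|_{sp'}
\leq K_S\,\sigma^{1-1/s}\|f\|_p^{1/s}\,y^{1/2}.
\]
Thus $y\leq B\sigma^{1+\delta}$, where $B=K_S^2\|f\|_p^{1-\delta}$.

Suppose that $y(k)>0$. Then $1\leq-(B/y)^{1/(1+\delta)}\,y'$ almost everywhere on $[k_0,k]$. Integrating over this interval gives
\[
k-k_0\leq\Bigl(1+\frac1\delta\Bigr)B^{\frac1{1+\delta}}\,y(k_0)^{\frac\delta{1+\delta}}
\leq\Bigl(1+\frac1\delta\Bigr)B\,\sigma(k_0)^\delta\leq\kappa\|f\|_p ,
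\]
where the last step uses $\sigma(k_0)\leq|\Omega|^{1/p'}\|f\|_p$. So $y(k)=0$ for every $k>k_0+\kappa\|f\|_p$. For such $k$, \eqref{level} and \eqref{sob} give $(w-k)_+=0$. \qed

\section{Examples concerning the statement}\label{app:ex}

These examples justify Remark~\ref{rem} and the optimality of the growth of $\overline N$. In all of them $\F_\rn=\F_\rp=\exp$, $z_\ra=0$, $C=0$ and $\psi^D=0$.

\paragraph{Dependence on the boundary data.}
Let $\Omega=(0,\pi)^2$, $\Gamma^D=\partial\Omega$, $v_\rp^D=0$ and $v_\rn^D\leq0$. Then $N^D=1$, so nothing in \eqref{list} depends on $v_\rn^D$. The choice $v_\rn^D=-j$ forces $\overline M_v\geq j$ and $\underline N\leq e^{-j}$. The functions $v_\rn^D=-\sin^2(jx_1)$ are uniformly bounded, but their traces are unbounded in $H^{1/2}(\partial\Omega)$. This forces $K\to\infty$ as $j\to\infty$.

\paragraph{Growth in $G$ and continuity of $r$.}
Let $v_\rn^D=v_\rp^D=\log2$, and consider any weak solution. Test the difference of the two equations \eqref{DD} with $\psi$, and the Poisson equation with $n_\rn-n_\rp$:
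\[
\int_\Omega(n_\rn+n_\rp)|\nabla\psi|^2=\int_\Omega\nabla(n_\rn-n_\rp)\cdot\nabla\psi=-\frac1{\lambda^2}\int_\Omega(n_\rn-n_\rp)^2 .
\]
Hence $\psi=0$ and $n_\rn=n_\rp=:n$, where $n-2\in H^1_D$ is a weak solution of
\[
-\Delta n=G-r(n,n)(n^2-1).
\]
If $r=0$, then $n-2$ depends linearly on $G$, so $\overline N$ cannot grow more slowly than $\|G\|_p$.

Now let $G=1$, and let $r(x,y)$ equal $1$ for $x>2$ and $0$ otherwise. Testing with $(n-2)_+$ gives $n\leq2$, so that $-\Delta n=1$. Testing with $n-2$ then gives $n=2$, a contradiction. For this bounded but discontinuous $r$ there is no weak solution.

\end{document}
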